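\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{microtype}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\fT}{\mathfrak T}
\newcommand{\ext}{{\textstyle\bigwedge}}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[The minimal degree of a quasi-identity]{The minimal degree of a quasi-identity that does not follow from the Cayley-Hamilton identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar, Procesi and \v Spenko found quasi-identities of $n\times n$ matrices of degree $n^2$ that do not follow from the Cayley-Hamilton identity, and asked for the least possible degree and for the number of variables. We prove that the least degree is $2n-1$ for every $n\ge2$. It is attained by an explicit antisymmetric identity, and also by an identity in three variables. The least number of variables is three for $n=2$ and two for $n\ge3$. The proof also shows that the first relation among minimal generators of the algebra of matrix invariants has degree $2n+1$.
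\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} Primary 16R60. Secondary 16R30, 13A50.}
\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $0$, let $M_n=M_n(F)$, and let $\C_n=F[x^{(k)}_{ij}]$ be the ring of polynomial functions on sequences of $n\times n$ matrices. A {\em quasi-polynomial} is an element of the free algebra $\C_n\langle X\rangle$ in the variables $x_1,x_2,\dots$. We give degree $1$ to each $x_k$ and each $x^{(k)}_{ij}$. A {\em quasi-identity} of $M_n$ is a quasi-polynomial that vanishes whenever the $x_k$ are replaced by matrices and the $x^{(k)}_{ij}$ by their entries. The first example is the multilinear Cayley-Hamilton polynomial $Q_n$. Its {\em consequences} are the elements of the T-ideal $(Q_n)$ that it generates.

Quasi-identities belong to the theory of functional identities, surveyed in \cite{B}. Those with invariant coefficients come from trace identities, and so lie in $(Q_n)$ by the theorem of Procesi \cite{P} and Razmyslov \cite{R}. Bre\v sar, Procesi and \v Spenko showed that this fails for general coefficients. Their main result \cite[Theorem 4.7]{BPS} exhibits, among the antisymmetric quasi-identities of degree $n^2$, a copy of the adjoint representation that meets $(Q_n)$ trivially. They also showed that nothing of the kind occurs in degree at most $n$, and they raised the following problem \cite[Question 4.10]{BPS}.
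\smallskip

{\bf Question.} {\em In which degree, and with how many variables, does a quasi-identity of $M_n$ outside $(Q_n)$ first appear?}
\smallskip

We know of no later improvement on the bounds $n+1$ and $n^2$. Our main result gives the exact value.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item Every quasi-identity of $M_n$ of degree at most $2n-2$ lies in $(Q_n)$.
\item For every nonscalar $a\in M_n$,
$$P_a=\sum_{\sigma\in S_{2n-1}}\mathrm{sgn}(\sigma)\sum_{i=0}^{2n-1}(-1)^i\,\tr(ax_{\sigma(1)}\cdots x_{\sigma(i)})\,x_{\sigma(i+1)}\cdots x_{\sigma(2n-1)}$$
is a quasi-identity of $M_n$ of degree $2n-1$ that does not lie in $(Q_n)$.
\item Outside $(Q_n)$ there is also a quasi-identity of degree $2n-1$ in three variables and, if $n\ge3$, one of degree $2n$ in two variables.
\end{enumerate}
\end{theorem}

Quasi-identities in one variable lie in $(Q_n)$, and so do those in two variables when $n=2$ \cite[Propositions 5.7 and 5.8]{BPS}. The least number of variables is therefore $3$ for $n=2$ and $2$ for $n\ge3$. Moreover, the family of degree $n^2$ found in \cite{BPS} follows from $Q_n$ and the $P_a$ (Remark \ref{old}).

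The substantial part of Theorem \ref{main} is (1), which assumes no antisymmetry and covers all isotypic components. Its proof passes through a result of independent interest.

\begin{theorem}\label{inv}
Let $n\ge2$. A minimal homogeneous system of generators of the algebra of conjugation invariants of $m$ matrices of size $n\times n$ satisfies no relation of degree at most $2n$. If $m\ge2n+1$, it satisfies a relation of degree $2n+1$.
\end{theorem}

For $n=2$ this is classical (see \cite{DF}). For $n=3$ it is contained in the computer-assisted work of Benanti and Drensky \cite{BD}, who found all relations of degree $7$.

Let us say what is borrowed. The examples start from the two-factor case of Procesi's tensor Cayley-Hamilton identity \cite{PT}, to which we apply Rosset's device of squaring a Grassmann matrix \cite{Ro}. For $a=1$, $P_a$ is the trace identity $O_n$ of \cite{BPS}, also found by Itoh \cite{I}. Alternating tensor identities were studied by Huber and Procesi \cite{HP}. The lower bound uses Lascoux's resolution \cite{L} and a variant of the cycle-free chessboard complexes studied by Vre\'cica and \v Zivaljevi\'c \cite{VZ}. We treat these with a combinatorial Laplacian, as Friedman and Hanlon \cite{FH} did for ordinary chessboard complexes. The idea of proving symmetry modulo trivial relations and then averaging occurs, for matchings and Hamiltonian cycles, in \cite{Br}.
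\smallskip

{\em Outline.} Section \ref{prel} fixes the multilinear notation. Section \ref{ex} contains the examples. Section \ref{glu} proves a gluing theorem, which recognizes decomposable traces of $n\times n$ matrices from their contractions to size $n-1$. In Section \ref{low} we use it to prove Theorem \ref{inv} and Theorem \ref{main}(1) by induction on $n$.

\section{Preliminaries}\label{prel}

\subsection{Trace identities}
Let $S$ be a finite set of indices. For a permutation $\sigma$ of $S$, let $\tr_\sigma$ be the product of the formal traces $\tr(x_ix_{\sigma(i)}x_{\sigma^2(i)}\cdots)$ over its cycles, and let $c(\sigma)$ be the number of cycles. The $\tr_\sigma$ form a basis of the space $\fT(S)$ of multilinear pure trace polynomials, which we grade by the number of traces. The {\em lowest part} of a nonzero element refers to this grading. Let $Z(S)$ be the span of the single traces and $\ell:\fT(S)\to Z(S)$ the projection.

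An {\em edge} is a pair $(i,k)\in S\times S$, with tail $i$ and head $k$. A {\em matching} is a set of edges with distinct tails and distinct heads. We regard a permutation $\sigma$ as the matching $\{(i,\sigma(i))\}$. A {\em forest} is a matching without cycles, a loop being counted as a cycle. A forest $\psi$ splits $S$ into directed paths, possibly single points, and $S/\psi$ denotes the set of these paths. For a matching $\phi$ put
$$D_\phi=\sum_{\sigma\supseteq\phi}(-1)^{c(\sigma)}\tr_\sigma .$$
Let $I_n(S)\subseteq\fT(S)$ be the space of identities of $M_n$. We use the fundamental theorems in the following form.

\begin{theorem}[\cite{P,R}]\label{FT}
The $\tr_\sigma$ span the multilinear invariants of $M_n$. The space $I_n(S)$ is spanned by the $D_\phi$ with $|\phi|\le|S|-n-1$. Every trace identity of $M_n$, regarded as a quasi-polynomial, lies in $(Q_n)$.
\end{theorem}

We set
$$K_n(S)=\ell(I_n(S)),\qquad J_n(S)=\sum_{T\subsetneq S}\fT(S\setminus T)\,I_n(T).$$
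Thus $K_n(S)$ consists of the single traces that are decomposable on $M_n$, and $K_n(S)=0$ for $|S|\le n$. We fix a linear section $\kappa\mapsto\hat\kappa$ of $\ell:I_n(S)\to K_n(S)$ and a complement
$$Z(S)=K_n(S)\oplus U_n(S).$$
The index set will be omitted when it is clear.

For distinct $a,b\in S$, the {\em contraction} $\delta_{ab}:\fT(S)\to\fT(S/ab)$ sends $\tr_\sigma$ to $0$ unless $\sigma(a)=b$, and in that case replaces $x_ax_b$ by a new variable $y$. If $|S|\ge2$, the contractions have no common kernel in $Z(S)$.

\subsection{Quasi-identities}
Substitutions in $\C_n\langle X\rangle$ act on the variables and on their entries simultaneously. Since $Q_n$ is multilinear, $(Q_n)$ is spanned by the elements
\begin{equation}\label{span}
\lambda\,w_0\,Q_n(w_1,\dots,w_n)\,w_{n+1},
\end{equation}
where $\lambda\in\C_n$ and the $w_i$ are words. We may take $w_1,\dots,w_n$ nonempty, because $Q_n(x_1,\dots,x_{n-1},1)$ is a trace identity of degree $n-1$ and hence zero.

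By polarization, Theorem \ref{main}(1) need only be proved for multilinear quasi-identities. We identify a multilinear $P$ with $\tr(x_0P)$. Then $P$ is an element of
$$\Q_n(S)=\bigoplus_{0\in T\subseteq S}\C_n(S\setminus T)\otimes Z(T),\qquad |S|=\deg P+1,$$
where $\C_n(S\setminus T)$ is the space of multilinear functions of the matrices indexed by $S\setminus T$. We write $P_T$ for the components of $P$. Let $\pi:\fT(S)\to\Q_n(S)$ evaluate on $M_n$ the traces that do not contain $x_0$. By \eqref{span} and Theorem \ref{FT},
\begin{equation}\label{cons}
(Q_n)\cap\Q_n(S)=\sum_{0\in T\subseteq S}\C_n(S\setminus T)\,\pi(I_n(T)).
\end{equation}
The group $G=PGL_n$ acts on $\Q_n(S)$ through the coefficients. This action, and that of the Lie algebra of $G$, preserve quasi-identities.

\subsection{Leading terms}
We shall prove the following statement in \S\ref{pure}, by induction on $n$.
\smallskip

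$(\mathrm T_n)$\quad {\em If $|S|\le2n$, $f\in I_n(S)$ and $\ell(f)=0$, then $f\in J_n(S)$.}
\smallskip

Two of its consequences are needed in the induction.

\begin{lemma}\label{free}
Assume $(\mathrm T_n)$ and let $|S|\le2n+1$. Then
$$\bigoplus_{T\subsetneq S}\fT(S\setminus T)\otimes K_n(T)\to J_n(S),\qquad p\otimes\kappa\mapsto p\hat\kappa,$$
is an isomorphism. The lowest part of a nonzero element of $J_n(S)$ lies in $\sum_T\fT(S\setminus T)K_n(T)$.
\end{lemma}

\begin{proof}
For $T\subsetneq S$, the space $I_n(T)$ is spanned by $J_n(T)$ and the $\hat\kappa$. Surjectivity follows by induction on $|S|$. If $K_n(T)\ne0$, then $|T|>n\ge|S\setminus T|$, so $T$ supports the longest cycle in each monomial of $p\kappa$. Hence $p\otimes\kappa\mapsto p\kappa$ is injective on the direct sum. Every monomial of $\hat\kappa-\kappa$ has at least two traces, so $\sum p\hat\kappa$ and $\sum p\kappa$ have the same lowest part.
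\end{proof}

\begin{lemma}\label{lead}
Assume $(\mathrm T_n)$ and let $|S|\le2n$. If $P\in(Q_n)\cap\Q_n(S)$ and $P_{T'}=0$ for all $T'\supsetneq T$, then $P_T\in\C_n(S\setminus T)\otimes K_n(T)$.
\end{lemma}

\begin{proof}
The map $\pi$ kills $p\hat\kappa$ unless $\kappa$ involves $x_0$. By \eqref{cons}, $(\mathrm T_n)$ and Lemma \ref{free}, we can therefore write $P=\sum_{T'\ni0}\hat q_{T'}$. Here $q_{T'}\in\C_n(S\setminus T')\otimes K_n(T')$, and $\hat q_{T'}$ is its image under $\lambda\otimes\kappa\mapsto\lambda\pi(\hat\kappa)$. The difference $\hat q_{T'}-q_{T'}$ has components only at proper subsets of $T'$. Descending induction gives $q_{T'}=P_{T'}=0$ for $T'\supsetneq T$, and then $P_T=q_T$.
\end{proof}

\section{Quasi-identities that do not follow from the Cayley-Hamilton identity}\label{ex}

Write $\chi(t)=\det(t-x)=\sum_kc_k(x)t^{n-k}$ and put
$$H(x)=\sum_{i+j+k=n-1}c_k(x)\,x^i\otimes x^j\in M_n\otimes M_n .$$
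If $\tau\in M_n\otimes M_n$ is the flip of $F^n\otimes F^n$, then
\begin{equation}\label{flip}
H(x)\tau=H(x)=\tau H(x)
\end{equation}
(cf.\ \cite{PT}). Indeed, $H(x)$ is the value of $(\chi(s)-\chi(t))/(s-t)$ at $s=x\otimes1$, $t=1\otimes x$. For a diagonal $x$ with distinct eigenvalues $t_r$ it equals $\sum_r\chi'(t_r)e_{rr}\otimes e_{rr}$. By conjugation and density, \eqref{flip} is an identity of polynomials in the entries of $x$. It thus holds over every commutative $F$-algebra.

\subsection{The antisymmetric identity}
The following observation is adapted from \cite[Lemma 4.4]{BPS}.

\begin{lemma}\label{alt}
A multilinear antisymmetric element of $(Q_n)$ is zero if its degree is less than $2n-1$, and has invariant coefficients if its degree is $2n-1$.
\end{lemma}

\begin{proof}
Since $Q_n$ is symmetric, antisymmetrization kills a multilinear element \eqref{span} in which two of $w_1,\dots,w_n$ have length $1$. In all other cases these words have total length at least $2n-1$. In degree $2n-1$ this forces $\lambda$ to be constant.
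\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\Xi=\sum_k\xi_kx_k$, where $x_1,\dots,x_{2n-1}\in M_n$ and the $\xi_k$ are Grassmann generators. The elements $\Xi_1=\Xi\otimes1$ and $\Xi_2=1\otimes\Xi$ anticommute. The entries of $\Xi^2$ commute, and $\tr(\Xi^{2k})=0$ for $k\ge1$. Hence $c_k(\Xi^2)=0$ for $k\ge1$, and
$$h:=H(\Xi^2)=\sum_{i+j=n-1}\Xi_1^{2i}\Xi_2^{2j}.$$
This element commutes with $\Xi_1$, so \eqref{flip} gives
$$h\Xi_1=\Xi_1h=\Xi_1h\tau=h\Xi_1\tau=h\tau\Xi_2=h\Xi_2 .$$
That is, $\sum_{i=0}^{2n-1}(-1)^i\Xi_1^i\Xi_2^{2n-1-i}=0$. Apply $u\otimes v\mapsto\tr(au)v$ and take the coefficient of $\xi_1\cdots\xi_{2n-1}$. This shows that $P_a$ is a quasi-identity.

The coefficient of $x_2\cdots x_{2n-1}$ in $P_a$ is $-\tr(ax_1)$, which is invariant only for scalar $a$. Lemma \ref{alt} completes the proof.
\end{proof}

\begin{remark}\label{old}
We use the notation of \cite[\S4.2]{BPS}. The restrictions of the $P_a$ to traceless matrices are the elements $\tr(a\omega)$, where $\omega=\sum_i(-1)^iY^iX^{2n-1-i}\in\tilde A_n$. The functional $\rho$ defined there satisfies $\rho(\mathcal S\omega X)=n(n-1)$ and $\rho(\mathcal SX^2Y^{2n-2})=n$. By \cite[Proposition 4.14]{BPS}, its kernel consists of consequences of $Q_n$. Hence
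$$\mathcal S\omega X\equiv(n-1)\,\mathcal SX^2Y^{2n-2}$$
modulo such consequences. The right side corresponds to the summand $\ext^{n^2-2}N_n^*X^2$ of \cite[Theorem 4.7]{BPS}, which therefore follows from $Q_n$ and the $P_a$.
\end{remark}

\subsection{Three and two variables}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By \eqref{flip},
$$H(x)(1\otimes y)H(z)=H(x)\tau(1\otimes y)\tau H(z)=H(x)(y\otimes1)H(z).$$
Taking $a=e_{n1}$, we obtain a quasi-identity of degree $2n-1$,
$$R(x,y,z)=\sum c_k(x)c_{k'}(z)\Bigl(\tr(ax^iz^{i'})\,x^jyz^{j'}-\tr(ax^iyz^{i'})\,x^jz^{j'}\Bigr),$$
where the sum is over $i+j+k=i'+j'+k'=n-1$.

Let $\nu:\C_n\langle X\rangle\to F\langle X\rangle$ fix the words and evaluate the coefficients at $x=\sum_ie_{i,i+1}$, all other matrices being $0$. Traces of nonempty words vanish at this point. Therefore
$$\nu(R(x,y,z))=yz^{n-1},\qquad\nu(R(x,zx,z))=zxz^{n-1},$$
and $\nu((Q_n))$ is spanned by the elements
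\begin{equation}\label{nil}
w_0\Bigl(\sum_{\sigma\in S_n}w_{\sigma(1)}\cdots w_{\sigma(n)}\Bigr)w_{n+1},\qquad w_1,\dots,w_n\text{ nonempty}.
\end{equation}
In degree $n$ these are symmetric tensors, and $yz^{n-1}$ is not symmetric. So $R(x,y,z)\notin(Q_n)$.

Now take an element \eqref{nil} of degree $1$ in $x$ and $n$ in $z$. We claim that all words $z^pxz^q$ with $p,q\ge1$ and $p+q=n$ have the same coefficient in it. If $x$ occurs in $w_0$ or $w_{n+1}$, the coefficient is $0$. If $w_1,\dots,w_n$ are $x,z^2,z,\dots,z$, it is $(n-2)!\,((p-1)+(q-1))$. In the remaining cases it is $(n-1)!$. For $n\ge3$ there are at least two such words, so $zxz^{n-1}\notin\nu((Q_n))$. Hence $R(x,zx,z)\notin(Q_n)$.
\end{proof}

\section{A gluing theorem for decomposable traces}\label{glu}

This section is devoted to the following result.

\begin{theorem}\label{glue}
Assume $(\mathrm T_k)$ for $1\le k\le n-2$, and let $2\le|S|\le2n-2$. If $g\in Z(S)$ and $\delta_{ab}g\in K_{n-1}(S/ab)$ for all $a\ne b$, then $g\in K_n(S)$.
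\end{theorem}

The bound is sharp. For $|S|=2n-1$, the trace of the standard polynomial is not in $K_n$ by Lemma \ref{alt}. Its contractions lie in $K_{n-1}$, since $P_1$ for $M_{n-1}$ is a trace identity whose leading term is the standard polynomial of degree $2n-3$.

For the proof we need a resolution of $K_n(S)$ that is compatible with contractions, and a vanishing result for complexes of forests.

\subsection{A resolution of the trace identities}
Let $\Lambda(S)$ be the graded-commutative algebra with generators $z_{ik}$ of degree $0$ and $\theta_i,\theta'_k$ of degree $1$, where $i,k\in S$. Its relations are
$$z_{ik}^2=z_{ik},\qquad z_{ik}\theta_i=z_{ik}\theta'_k=0,\qquad\epsilon:=\sum_i\theta_i-\sum_k\theta'_k=0,$$
and $z_\alpha z_\beta=0$ for distinct edges $\alpha,\beta$ with the same tail or the same head. They are preserved by the odd derivation
$$dz_{ik}=0,\qquad d\theta_i=1-\sum_kz_{ik},\qquad d\theta'_k=1-\sum_iz_{ik},$$
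and $d^2=0$.

For $R,C\subseteq S$, let $\widetilde W(R,C)$ have basis $\theta_i$ $(i\in R)$, $\theta'_k$ $(k\in C)$. Let $W(R,C)$ be its quotient by $\sum_R\theta_i-\sum_C\theta'_k$, a vector that we again call $\epsilon$. If $R$ and $C$ are the sets of tails and heads not used by a matching $\phi$, we write $\widetilde W_\phi$ and $W_\phi$. With $z_\phi=\prod_{\alpha\in\phi}z_\alpha$ we have $\Lambda(S)=\bigoplus_\phi z_\phi\ext W_\phi$, and
\begin{equation}\label{diff}
d(z_\phi\omega)=z_\phi\,\iota\omega-\sum_{i\in R,\,k\in C}z_{\phi\cup(i,k)}\,\iota_{ik}\omega .
\end{equation}
Here $\iota$ is the interior product with the functional equal to $1$ on all generators of $W_\phi$. Likewise $\iota_{ik}$ is the interior product with the functional $v_{ik}$ equal to $1$ on $\theta_i,\theta'_k$ and to $0$ on the other generators.

Define a subcomplex $E=E^n(S)$ by
$$E_j=\bigoplus_{|\phi|\le|S|-n-1-j}z_\phi\ext^jW_\phi .$$
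The map $z_\phi\mapsto D_\phi$ sends $E_0$ onto $I_n(S)$ and kills $dE_1$.

We compare $E$ with Lascoux's resolution. Let $\mathcal R=F[\zeta_{ik}\,|\,i,k\in S]$, multigraded by rows and columns. Let $\mathbb F$ be the minimal free resolution of the ideal of $(n+1)$-minors of $(\zeta_{ik})$. By \cite{L} (see also \cite[\S6.1]{W}), the generators of $\mathbb F_j$ have degrees of the form $j+1+rn$ with $r\ge1$. Those of degree $m=n+1+j$ form the representation
$$\bigoplus_{p+q=j}\mathbf S_{(p+1,1^{n+q})}(F^S)\otimes\mathbf S_{(q+1,1^{n+p})}(F^S),$$
where $\mathbf S_\lambda$ is the Schur functor. In a squarefree multidegree $(R,C)$ with $|R|=|C|=m$, their number is therefore
\begin{equation}\label{betti}
\sum_{p+q=j}\binom{m-1}p\binom{m-1}q=\binom{2m-2}j .
\end{equation}

\begin{proposition}\label{res}
Let $n\ge1$. If $|S|\le2n$, then $H_0(E)=I_n(S)$. If $j\ge1$ and $|S|\le2n+j$, then $H_j(E)=0$.
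\end{proposition}

\begin{proof}
For $|R|=|C|=n+1+j$, let $V_j(R,C)$ be the kernel of $\iota$ on $\ext^jW(R,C)$. Its dimension is \eqref{betti}. Let $L_j\subseteq E_j$ be the sum of the spaces $z_\phi V_j(R,C)$ with $|\phi|=|S|-n-1-j$. The two terms of \eqref{diff} anticommute, so $L$ is a subcomplex. Filter $E/L$ by $|\phi|$. The graded pieces are the exact Koszul complexes
$$0\to\ext^hW_\phi/\ker\iota\to\ext^{h-1}W_\phi\to\dots\to\ext^0W_\phi\to0,\qquad h=|S|-|\phi|-n-1.$$
Thus $L$ and $E$ have the same homology.
\smallskip

{\bf Claim.} {\em For $j\ge1$, the differential is injective on $z_\phi V_j(R,C)$.}
\smallskip

Regard $\omega\in V_j(R,C)$ as an alternating form on $W^*$, where $W=W(R,C)$. If $d(z_\phi\omega)=0$, then $\omega$ vanishes on $v_{i_1k_1}\wedge\dots\wedge v_{i_jk_j}$ whenever these $j$ edges form a matching. It suffices to show that such wedges span $\ext^jW^*$ when $1\le j<|R|$.

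This is clear for $j=1$. By induction we need only consider the wedge of a matching of $j-1$ edges with one further edge. If one of the $j$ edges shares neither tail nor head with the others, delete its tail from $R$ and its head from $C$, and use induction on the other edges. Otherwise, after renumbering $R$ and $C$ and possibly exchanging them, the wedge is $v_{11}\wedge v_{22}\wedge v_{12}$ or $v_{11}\wedge v_{12}$. The first reduces to the preceding case by $v_{12}=v_{13}+v_{32}-v_{33}$. For the second, the relations $v_{1k}-v_{1l}=v_{2k}-v_{2l}$ give, modulo matchings,
$$v_{11}\wedge v_{12}\equiv v_{11}\wedge v_{13}\equiv v_{12}\wedge v_{13}\equiv v_{12}\wedge v_{11}.$$
Hence $v_{11}\wedge v_{12}\equiv0$, and the claim is proved.
\smallskip

Order $S$, and form the free modules $\mathbb L_j=\bigoplus_{R,C}\mathcal R\otimes V_j(R,C)$, with $V_j(R,C)$ in multidegree $(R,C)$. Define $d\omega=-\sum\pm\zeta_{ik}\otimes\iota_{ik}\omega$, with the sign of $\zeta_{ik}$ in the Laplace expansion of the minor on $R\times C$. Map the generator of $V_0(R,C)$ to that minor.

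Let $s(\phi)$ be the sign of the permutation that extends $\phi$ by the increasing bijection $R\to C$. Then $z_\phi\omega\mapsto s(\phi)\zeta_\phi\otimes\omega$ identifies $L$ with the part of $\mathbb L$ of multidegree $(S,S)$. Under $\tr_\sigma\leftrightarrow\zeta_\sigma$, the augmentations agree up to the sign $(-1)^{|S|}$. Multiplication by a monomial carries any generator injectively into this multidegree, so $\mathbb L$ is an augmented complex.

Lift the identity of the determinantal ideal to a multigraded chain map $\mu:\mathbb L\to\mathbb F$. The map $\mu_0$ is an isomorphism. If $\mu_{j-1}$ is injective, the claim shows that $\mu_j$ embeds each $V_j(R,C)$ in the lowest degree of $\mathbb F_j$. It therefore takes a basis of $\mathbb L_j$ to part of a basis of $\mathbb F_j$, and is injective. By \eqref{betti}, its image contains all generators of $\mathbb F_j$ of degree $n+1+j$ and squarefree multidegree. Generators of larger degree have degree greater than $2n+j$. So for $|S|\le2n+j$, both $\mu_j$ and $\mu_{j+1}$ are bijective in multidegree $(S,S)$. The exactness of $\mathbb F$ gives the result.
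\end{proof}

Let $\bar\Lambda(S)$ be the quotient of $\Lambda(S)$ by the summands for which $\phi$ contains a cycle. Let $\bar E=\bar E^n(S)$ be the image of $E$ in it.

\begin{proposition}\label{bar}
Assume $(\mathrm T_n)$. If $|S|\le2n$, then $z_\phi\mapsto\ell(D_\phi)$ induces $H_0(\bar E)\cong K_n(S)$. If $j\ge1$ and $|S|\le2n+j$, then $H_j(\bar E)=0$.
\end{proposition}

\begin{proof}
Write $\bar E=E/E'$. If $\sigma$ permutes $S\setminus T$ and $\phi$ is a matching on $T$, then $D_{\sigma\cup\phi}=\pm\tr_\sigma D_\phi$. So $E'_0$ maps onto $J_n(S)$. For $|S|\le2n$ we obtain $H_0(\bar E)=I_n(S)/J_n(S)$, which is $K_n(S)$ by $(\mathrm T_n)$.

Let $j\ge1$. By Proposition \ref{res}, $H_j(\bar E)$ is the kernel of $H_{j-1}(E')\to H_{j-1}(E)$. Filtering $E'$ by the number of cycles gives
$$\mathrm{gr}\,E'=\bigoplus_{T\subsetneq S}\fT(S\setminus T)\otimes\bar E^n(T).$$
If $j=1$, the first assertion and Lemma \ref{free} yield
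$$\dim H_0(E')\le\dim H_0(\mathrm{gr}\,E')=\dim J_n(S).$$
The composite $H_0(E')\to H_0(E)\to I_n(S)$ has image $J_n(S)$, so it is injective. If $j\ge2$, then $|T|\le2n+j-1$ in every summand, and $H_{j-1}(E')=0$ by induction on $j$.
\end{proof}

\subsection{Complexes of forests}
For a forest $\psi$, let $\langle\psi\rangle$ be the exterior product of its edges in some fixed order. Given $A,B\subseteq S$, call $\psi$ {\em admissible} if it has no tail in $A$ and no head in $B$. Let $\Omega(A,B)$ be the span of the admissible $\langle\psi\rangle$, graded by $|\psi|$. Its differential is $\partial=\sum_\alpha\partial_\alpha$, where $\partial_\alpha\langle\psi\rangle=\alpha\wedge\langle\psi\rangle$ if $\psi\cup\alpha$ is an admissible forest, and $0$ otherwise.

\begin{lemma}\label{lap}
Let $k=|A|+|B|$. If $i\le k$ and $|S|\ge i+k+2$, then $H^i(\Omega(A,B))=0$.
\end{lemma}

\begin{proof}
The complex is defined over $\mathbb Z$, so we may work over $\mathbb R$, with the $\langle\psi\rangle$ orthonormal. We show that
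$$\partial\partial^*+\partial^*\partial=\sum_{\alpha,\beta}(\partial_\beta\partial_\alpha^*+\partial_\alpha^*\partial_\beta)$$
is positive definite in degree $i$. We split the sum into four symmetric operators.

i) The terms with $\alpha=\beta$ multiply $\langle\psi\rangle$ by $i$ plus the number of edges that can be added to $\psi$. There are $u=|S|-|A|-i\ge|B|+2$ available tails and $v=|S|-|B|-i\ge|A|+2$ available heads. Say $u\le v$. At most $u$ of the $uv$ edges close a cycle, and
$$uv-u=2(u+v)-6+(u-2)(v-3)\ge2k+2 .$$
So this operator is at least $i+2k+2$.

ii) If $\alpha\ne\beta$ have the same tail, then $\partial_\alpha^*\partial_\beta=0$. Let $\partial_p$ be the sum of the $\partial_\alpha$ with tail $p$. These terms add up to $\sum_p\partial_p\partial_p^*-i$, which is at least $-i$.

iii) In the same way, the terms where $\alpha\ne\beta$ have the same head contribute at least $-i$.

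iv) Let $\alpha,\beta$ have different tails and different heads. Their term vanishes on $\langle\psi\rangle$ unless $\alpha\in\psi$ and $\beta$ closes the path of $\psi$ that contains $\alpha$. In that case it gives at most one basis vector, up to sign. So the absolute values in each column of this symmetric matrix add up to at most $i$, and the operator is at least $-i$.

The total is at least $2(k-i)+2>0$.
\end{proof}

Let $\Gamma_j(S)$ be the complex with terms $\bigoplus_{|\psi|=i}\ext^jW_\psi\otimes\langle\psi\rangle$, where $\psi$ runs over forests. Its differential adds an edge $\alpha$ as above and applies the projection $W_\psi\to W_{\psi\cup\alpha}$.

\begin{lemma}\label{van}
If $|S|\ge2j+4$, then $H^{j+1}(\Gamma_j(S))=0$.
\end{lemma}

\begin{proof}
Define $\widetilde\Gamma_k$ in the same way, using $\widetilde W_\psi$. The monomial basis of $\ext^k\widetilde W_\psi$ splits it into the complexes $\Omega(A,B)$ with $|A|+|B|=k$. Since $\epsilon\ne0$ in $\widetilde W_\psi$ for every forest, multiplication by $\epsilon$ gives an exact sequence $0\to\Gamma_{k-1}\to\widetilde\Gamma_k\to\Gamma_k\to0$. By Lemma \ref{lap}, the connecting map $H^{i-1}(\Gamma_k)\to H^i(\Gamma_{k-1})$ is onto whenever $i+k=2j+2$ and $0\le i\le j+1$. Composing these maps, we see that $H^{j+1}(\Gamma_j)$ is a quotient of $H^{-1}(\Gamma_{2j+2})=0$.
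\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{glue}]
Put $N=|S|$. If $N\le n$, all $\delta_{ab}g$ vanish, and so $g=0$. Assume therefore that $t=N-n-1\ge0$. The hypothesis $N\le2n-2$ reads $N\ge2t+4$.

Regard $Z(S)$ as the space of functions on the cyclic permutations of $S$. Then $\delta_{ab}$ is restriction to the cycles that contain the edge $(a,b)$. Let $z_\chi$ {\em represent} the indicator function $-\ell(D_\chi)$ of the cycles that contain $\chi$. Thus $K_n(S)$ consists of the functions represented by elements of $\bar E^n_0(S)$.

For a forest $\psi$, contracting its paths identifies $z_\psi\bar\Lambda(S)$ with $\bar\Lambda(S/\psi)$, compatibly with $d$. Put
$$\D^i_j=\bigoplus_{|\psi|=i}\ \bigoplus_{\substack{\chi\supseteq\psi\\|\chi\setminus\psi|\le t-j}}z_\chi\ext^jW_\chi\otimes\langle\psi\rangle
=\bigoplus_{|\psi|=i}\bar E^{\,n-i}_j(S/\psi)\otimes\langle\psi\rangle,$$
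where $\psi$ and $\chi$ are forests. Besides $d$, this space carries the differential
$$\partial(u\otimes\langle\psi\rangle)=\sum_\alpha z_\alpha u\otimes\alpha\wedge\langle\psi\rangle,$$
and $d\partial=\partial d$. Note that $\D^i_j=0$ for $j>t$.
\smallskip

{\bf Claim.} {\em The complex $(\D_j^\bullet,\partial)$ is exact at $\D^{j+1}_j$.}
\smallskip

Filter it by the size of $\phi=\chi\setminus\psi$. The terms of $\partial$ with $\alpha\in\phi$ lower this size, and the others keep $\phi$ fixed. So the associated graded complex is the sum of the $\Gamma_j(S/\phi)$ with $|\phi|\le t-j$. Since $|S/\phi|\ge N-t+j\ge2j+4$ for $j\le t$, Lemma \ref{van} proves the claim.
\smallskip

By hypothesis there is $u_0\in\D^1_0$ whose component at each edge represents the restriction of $g$ to that edge. The components of $\partial u_0$ represent zero functions. Since $N-2\le2(n-2)$, Proposition \ref{bar} gives $u_1\in\D^2_1$ with $du_1=\partial u_0$.

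Suppose that $1\le j\le t$ and that $u_j\in\D^{j+1}_j$ satisfies $du_j=\partial u_{j-1}$. Then $\partial u_j\in\D^{j+2}_j$ is killed by $d$. Proposition \ref{bar} applies with $n-j-2$ in place of $n$, because
$$n-j-2\ge2n-N-1\ge1,\qquad N-j-2\le2(n-j-2)+j .$$
Hence $\partial u_j=du_{j+1}$ for some $u_{j+1}\in\D^{j+2}_{j+1}$. The process ends with $u_{t+1}=0$.

Set $w_j=0$ for $j>t$. For $j=t,\dots,0$ we choose $w_j\in\D^j_j$ with $\partial w_j=u_j-dw_{j+1}$. The claim allows this, since
$$\partial(u_j-dw_{j+1})=du_{j+1}-d(u_{j+1}-dw_{j+2})=0.$$
In the end $\partial w_0=u_0-dw_1$, and the components of $dw_1$ represent zero. So the function represented by $w_0\in\bar E^n_0(S)$ has the same restrictions as $g$. It therefore equals $g$, and $g\in K_n(S)$.
\end{proof}

\section{Quasi-identities of degree at most $2n-2$}\label{low}

\subsection{Restriction to $M_{n-1}$}
Let $n\ge2$, and place $M_{n-1}$ in the upper left corner of $M_n$. For distinct $a,b,c\in S$ we define four substitutions in multilinear functions on $M_n$. The variables that are not mentioned range over $M_{n-1}$, and $i,j<n$.
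$$\begin{array}{ll}
\delta_b:\ x_b=e_{nn};&\quad\delta_{ac}:\ x_a=e_{in},\ x_c=e_{nj};\\[2pt]
\delta'_{ab}:\ x_a=x_b=e_{nn};&\quad\delta_{abc}:\ x_a=e_{in},\ x_b=e_{nn},\ x_c=e_{nj}.
\end{array}$$
In the right column, the result is read as the value at $y=e_{ij}$ of a function that is linear in a new variable $y\in M_{n-1}$.

These operations make sense on formal traces, where $\delta_{ac}$ is the contraction defined earlier. The maps $\delta_b$ and $\delta'_{ab}$ kill $\tr_\sigma$ unless $\{b\}$, respectively $\{a,b\}$, is a union of cycles, and then they delete these cycles. The map $\delta_{abc}$ kills $\tr_\sigma$ except in two cases. If $\sigma(a)=b$ and $\sigma(b)=c$, it replaces $x_ax_bx_c$ by $y$. If $\sigma(a)=c$ and $\sigma(b)=b$, it replaces $x_ax_c$ by $y$ and deletes $\tr(x_b)$.

Substituting in both factors of $\C_n(S\setminus T)\otimes Z(T)$, we obtain maps from $\Q_n$ to $\Q_{n-1}$, provided that $x_0$ is not set equal to $e_{nn}$. A term is killed by $\delta_{ac}$ and $\delta_{abc}$ if exactly one of $a,c$ lies in $T$. If $0\in\{a,c\}$, then $y$ takes over the role of $x_0$. We let $\delta'_{0b}P$ be the corresponding scalar function. All these maps commute with evaluation, so they take identities of $M_n$ to identities of $M_{n-1}$.

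The maps $\delta_{abc}$ and $\delta'_{ab}$ lower the degree by two, and so stay within the range of the induction. The maps $\delta_b$ and $\delta_{ab}$ do not. The next lemma relates the two kinds. We write $\nabla_j$ for the derivation of $\C_n$ given by $x_k\mapsto[e_{nj},x_k]$ for all $k$, acting on the coefficients of quasi-polynomials.

\begin{lemma}\label{key}
Let $P\in\Q_n(S)$, $a\ne b$ and $b\ne0$. Then
\begin{equation}\label{formula}
\begin{split}
\delta_{ab}P|_{y=x_a}+\delta_bP={}&\sum_{c\ne a,b}\delta_{abc}P|_{y=x_ax_c}+\tr(x_a)\,\delta'_{ab}P\\
&-\sum_{i,j<n}x^{(a)}_{ij}\,(\nabla_jP)|_{x_a=e_{in},\,x_b=e_{nn}},
\end{split}
\end{equation}
where the last sum is omitted if $a=0$. Without the last sum, the formula also holds for all $P\in\fT(S)$ and $a\ne b$.
\end{lemma}

In the last sum the other variables again range over $M_{n-1}$. This substitution kills the terms with $a\in T$ or $b\in T$.

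\begin{proof}
For $P=\tr_\sigma$, both sides vanish unless $\sigma(a)=b$ or $\sigma(b)=b$. Put $c=\sigma(b)$ in the first case and $c=\sigma(a)$ in the second. The left side equals the only surviving term on the right. This is the term indexed by $c$ if $c\ne a$, and $\tr(x_a)\delta'_{ab}P$ if $c=a$.

Now let $P=\lambda\otimes\tr_\gamma$, where $\gamma$ is a cycle on $T$. If $a\in T$, the last sum vanishes and the preceding verification applies, with $b\notin T$ in place of $\sigma(b)=b$. If $a\notin T$ and $b\in T$, all terms vanish. Finally, let $a,b\notin T$. The terms with $c\in T$ vanish, and \eqref{formula} is a statement about $\lambda$. For $x_c\in M_{n-1}$ we have
$$[e_{nj},x_c]=e_{nj}x_c,\qquad[e_{nj},e_{in}]=\tr(e_{ij})e_{nn}-e_{ij},\qquad[e_{nj},e_{nn}]=-e_{nj}.$$
Hence the value of $\nabla_j\lambda$ at $x_a=e_{in}$, $x_b=e_{nn}$ is
$$\sum_c\delta_{abc}\lambda|_{y=e_{ij}x_c}+\tr(e_{ij})\delta'_{ab}\lambda-\delta_b\lambda|_{x_a=e_{ij}}-\delta_{ab}\lambda|_{y=e_{ij}} .$$
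Multiply by $x^{(a)}_{ij}$ and sum over $i,j$.
\end{proof}

\begin{lemma}\label{single}
\begin{enumerate}
\item Let $f\in I_n(S)$. Suppose that all $\delta_{abc}f$ lie in $J_{n-1}$ and that all $\ell(\delta_bf)$ vanish. Then all $\delta_bf$ and $\delta_{ab}f$ lie in $J_{n-1}$.
\item Suppose that the quasi-identities of $M_{n-1}$ of degree at most $2n-4$ lie in $(Q_{n-1})$. Let $P\in\Q_n(S)$ be a quasi-identity with $|S|\le2n-1$. Then all $\delta_bP$ with $b\ne0$, and all $\delta_{ab}P$, lie in $(Q_{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two cases together, writing $P$ for $f$. Congruences are modulo $J_{n-1}$ or $(Q_{n-1})$, both of which are stable under the substitution $y=x_ax_c$.

The right side of \eqref{formula} is congruent to $0$. In case (1) this follows from the hypothesis and from $\delta'_{ab}f\in I_{n-1}$. In case (2) it is built from quasi-identities of $M_{n-1}$ of degree at most $2n-4$, and $\delta'_{0b}P=0$. Thus
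\begin{equation}\label{two}
\delta_{ab}P|_{y=x_a}\equiv-\delta_bP,\qquad\delta_{ab}P|_{y=x_b}\equiv-\delta_aP .
\end{equation}
The second congruence is obtained from the first by transposing matrices and reversing words. In case (2), the first requires $b\ne0$ and the second $a\ne0$.

It follows that $\delta_bP\equiv(a\,b)\delta_aP$, where permutations act by renaming the variables and, in case (2), the indices are nonzero. For three such indices,
$$\delta_bP\equiv(a\,b)(a\,c)(b\,c)\,\delta_bP=(a\,c)\,\delta_bP .$$
So $\delta_bP$ is congruent to its symmetrization, which is the polarization of an identity $h$ of $M_{n-1}$ in a single variable $x$.

In case (2), $h\in(Q_{n-1})$, since quasi-identities in one variable are multiples of the Cayley-Hamilton polynomial \cite[Proposition 5.7]{BPS}. In case (1), $h$ lies in the ideal generated by the elementary symmetric functions of degree at least $n$, written in terms of the power sums $\tr(x^i)$. The one of degree $\deg h$ contains a single trace with nonzero coefficient, and $h$ contains none. So only those of smaller degree occur, and the polarization of $h$ lies in $J_{n-1}$. In both cases $\delta_bP\equiv0$, and \eqref{two} gives $\delta_{ab}P\equiv0$.
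\end{proof}

\subsection{Relations among the invariants}\label{pure}

\begin{proposition}\label{Tn}
The statement $(\mathrm T_n)$ holds for every $n\ge1$.
\end{proposition}

\begin{proof}
For $n=1$ the only identities to consider are the multiples of $\tr(x_1x_2)-\tr(x_1)\tr(x_2)$, and the assertion is clear. Let $n\ge2$ and assume $(\mathrm T_k)$ for $k<n$. Take $f\in I_n(S)$ with $\ell(f)=0$ and $n+1\le N=|S|\le2n$.

The space $\fT(S)$ is the direct sum of the spaces $Z(T_1)\otimes\dots\otimes Z(T_r)$ over the partitions of $S$. Call an element {\em reduced} if its components lie in $U_n(T_1)\otimes\dots\otimes U_n(T_r)$. Replacing a factor $\kappa\in K_n(T_i)$ by $\kappa-\hat\kappa$ increases the number of traces and changes $f$ by an element of $J_n(S)$. We may therefore assume that $f$ is reduced, and we shall prove that $f=0$.

Let $\tr(x_b)f_b$ be the component of $f$ at the partition $\{\{b\},S\setminus\{b\}\}$. Substituting $x_b=1$ gives an identity of $M_n$ whose image under $\ell$ is $nf_b$. So $f_b\in K_n\cap U_n=0$, and all traces in $f$ have length at most $N-2$. In particular $\ell(\delta_bf)=0$ and $\ell(\delta_{abc}f)=0$. By $(\mathrm T_{n-1})$ we have $\delta_{abc}f\in J_{n-1}$. Lemma \ref{single} now shows that all $\delta_bf$ and $\delta_{ab}f$ lie in $J_{n-1}$.

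For $|T|=n$, let $\Delta_T\in\fT(T)$ be the polarized determinant. It spans $I_{n-1}(T)$.
\smallskip

{\bf Claim.} {\em Let $0\ne g\in\fT(S)$ be reduced, with all traces of length at most $N-2$, and with all $\delta_bg$ and $\delta_{ab}g$ in $J_{n-1}$. Then $N=2n$, and the lowest part of $g$ is a combination of the products $\ell(\Delta_T)\ell(\Delta_{S\setminus T})$ with $|T|=n$.}
\smallskip

Let $u\in U_n(T_1)\otimes\dots\otimes U_n(T_r)$ be a nonzero component of the lowest part, where $|T_1|\ge|T_2|\ge\cdots$. If $|T_1|=1$, then $g$ is a multiple of $\prod_i\tr(x_i)$ and $\delta_bg$ is not an identity. Hence $2\le|T_1|\le2n-2$.

Take distinct $a,b\in T_1$. Contraction preserves the number of traces, and the component of $\delta_{ab}g$ at $T_1/ab,T_2,\dots,T_r$ is $(\delta_{ab}\otimes1)u$. By Lemma \ref{free} for $n-1$, it is a sum of tensors each having a factor in $K_{n-1}$. If $|T_2|\le n-1$, this can only be the first factor. Theorem \ref{glue} then places the first factor of $u$ in $K_n(T_1)\cap U_n(T_1)=0$, a contradiction.

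So $r=2$ and $|T_1|=|T_2|=n$. Now $K_{n-1}(T_1/ab)=0$, and hence $(\delta_{ab}\otimes1)u\in Z(T_1/ab)\otimes K_{n-1}(T_2)$ for all $a,b$. It follows that $u\in Z(T_1)\otimes K_{n-1}(T_2)$. By symmetry $u\in K_{n-1}(T_1)\otimes K_{n-1}(T_2)$, which proves the claim.
\smallskip

Suppose that $f\ne0$. By the claim, there is a combination $h$ of the products $\Delta_T\Delta_{S\setminus T}$ such that every monomial of $f-h$ has at least three traces. The traces in $h$ have length at most $n\le N-2$, so $h$ is reduced. Every nonzero term of $\delta_bh$ or $\delta_{ab}h$ retains one factor $\Delta$, so these elements lie in $J_{n-1}$. The claim, applied to $f-h$, forces $f=h$.

Thus $f$ is a nonzero quadratic relation among polarized determinants. Let $V$ be the span of the variables. Such relations form a $GL(V)$-submodule of $\mathrm{Sym}^2(\mathrm{Sym}^nV)$, all of whose constituents have at most two rows. A highest weight vector then gives a nonzero quadratic relation among the $n+1$ coefficients of the binary form $\det(sx_1+tx_2)$. But over the algebraic closure of $F$, diagonal matrices already produce every binary form of degree $n$. This contradiction shows that $f=0$.
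\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Let $\mathfrak m$ be the ideal generated by the variables in the polynomial ring of formal traces, and let $I$ be the ideal of identities of $M_n$. The space of minimal relations among minimal generators of the quotient ring is $(I\cap\mathfrak m^2)/\mathfrak mI$. By Proposition \ref{Tn} and polarization, it vanishes in degrees at most $2n$.

Regard $a$ as a variable $x_{2n}$ in $\tr(x_0P_a)$. We obtain a multilinear $f\in I$ of degree $2n+1$, each monomial of which has two traces. Suppose that $f\in J_n$. Lemma \ref{free}, applied to the coefficient of $\tr(x_{2n}x_1)$, gives $\tr(x_0w)\in K_n$, where $w$ is the standard polynomial in $x_2,\dots,x_{2n-1}$. Lifting it to a trace identity and antisymmetrizing, we get a nonzero antisymmetric element of $(Q_n)$ of degree $2n-2$. This contradicts Lemma \ref{alt}.
\end{proof}

\subsection{The lower bound}

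\begin{proof}[Proof of Theorem \ref{main}(1)]
We use induction on $n$, the statement being trivial for $n=1$. Let $n\ge2$, and let $P\in\Q_n(S)$ be a quasi-identity with $|S|\le2n-1$. Subtracting elements $\lambda\pi(\hat\kappa)\in(Q_n)$, starting with the largest $T$, we may assume that
$$P_T\in\C_n(S\setminus T)\otimes U_n(T)\quad\text{for all }T.$$
This condition is stable under $G$. Suppose that $P\ne0$, and choose $T$ of the largest size with $P_T\ne0$.

If $T=\{0\}$, then $P$ is a nonzero scalar function, which is impossible. Suppose that $T=S$, and project $P$ onto the $G$-invariants. By Theorem \ref{FT} the result is $\pi(f)$ for some $f\in I_n(S)$ with $\ell(f)=P_S$. Then $P_S\in K_n\cap U_n=0$, which is again impossible. Hence $2\le|T|\le2n-2$.

Write $P_T=\sum_r\lambda_r\otimes u_r$ with linearly independent $u_r\in U_n(T)$ and $\lambda_1\ne0$. Every nonzero rational representation of $PGL_n$ has a nonzero weight space of weight zero. After replacing $P$ by a $G$-translate, we may therefore assume that $\lambda_1$ has a nonzero component of weight zero. Then $\lambda_1(\mathbf e)\ne0$ for a tuple $\mathbf e$ of matrix units in which each of $1,\dots,n$ occurs equally often as a row index and as a column index.

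By Lemma \ref{single}, all $\delta_bP$ with $b\ne0$ and all $\delta_{ab}P$ lie in $(Q_{n-1})$, and the same holds for every translate of $P$. They involve at most $2(n-1)$ indices, so Lemma \ref{lead} for $n-1$ applies to them. We distinguish two cases.
\smallskip

i) {\em One of $1,\dots,n$ does not occur in $\mathbf e$.} Conjugating by a permutation matrix, we may assume that $\mathbf e$ lies in $M_{n-1}$. Put $g=\sum_r\lambda_r(\mathbf e)u_r$, a nonzero element of $U_n(T)$. For distinct $a,b\in T$, the component of $\delta_{ab}P$ at $T/ab$ is $\sum_r\lambda_r|_{M_{n-1}}\otimes\delta_{ab}u_r$. The components at sets properly containing $T/ab$ vanish, by the choice of $T$. Lemma \ref{lead} gives $\delta_{ab}g\in K_{n-1}(T/ab)$. By Theorem \ref{glue}, $g\in K_n(T)$, a contradiction.
\smallskip

ii) {\em Each of $1,\dots,n$ occurs in $\mathbf e$.} Then $n\le|S\setminus T|<2n$. So $|T|\le n-1$, and some index occurs exactly once as a row index and once as a column index. We may assume that it is $n$. This means that $\delta\lambda_1\ne0$, where $\delta$ is $\delta_b$ or $\delta_{ab}$ for suitable $a,b\notin T$. Hence
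$$(\delta P)_T=\sum_r\delta\lambda_r\otimes u_r\ne0,$$
while $\delta P$ has no components at larger sets. By Lemma \ref{lead}, $(\delta P)_T$ lies in $\C_{n-1}\otimes K_{n-1}(T)$. This space is zero because $|T|\le n-1$, a contradiction.
\smallskip

Therefore $P=0$.
\end{proof}

Theorem \ref{main} determines the least degree for every number of variables, except that for two variables and $n\ge3$ it leaves the two possibilities $2n-1$ and $2n$. We have not decided between them.

\begin{question}
For $n\ge3$, does every quasi-identity of $M_n$ of degree $2n-1$ in two variables lie in $(Q_n)$?
\end{question}

\end{document}
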